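\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Ctwo}{\ensuremath{\mathcal{C}^2}}
\newcommand{\GCtwo}{\ensuremath{\mathcal{GC}^2}}
\newcommand{\ALCIF}{\ensuremath{\mathcal{ALCIF}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\vc}[1]{\mathbf{#1}}

\begin{document}
\title{Complexity of Circumscription in the Two-Variable Fragment with
Counting Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that satisfiability under circumscription of unary predicates
is 2-NEXPTIME-complete for the two-variable fragment with counting
quantifiers, settling a problem left open by Lutz and Mani\`ere. The
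result holds over finite, countable and arbitrary models, and hardness
holds already for the description logic \ALCIF{} with one minimized
predicate. The same method determines the data complexity of the
problem and the complexity of comparing spectra.
\end{abstract}

\section{Introduction}
{\em Circumscription} (McCarthy~\cite{mccarthy}) restricts attention
to those models of a sentence in which certain predicates are as small
as possible. Some predicates are minimized, some are held fixed, and
the rest may vary. In this paper, only unary predicates are minimized
or fixed. The {\em circumscribed satisfiability problem} asks, given
sentences $\phi$ and $\psi$, whether $\psi$ is true in some minimal
model of $\phi$; circumscribed entailment is the complementary
problem. It was shown in Lutz and Mani\`ere~\cite{lm} that this
problem is $\mathrm{NEXPTIME}^{\mathrm{NP}}$-complete for the
two-variable fragment of first-order logic and TOWER-complete for the
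guarded fragment. For the two-variable fragment with counting
quantifiers, $\Ctwo$, those authors proved decidability and left the
complexity open. To our knowledge, no lower bound beyond
$\mathrm{NEXPTIME}^{\mathrm{NP}}$ has been obtained since. We prove
that the problem is 2-NEXPTIME-complete, whether finite, countable or
arbitrary models are considered. Numbers in quantifiers are written in
binary.

The same gap exists for description logics. It was shown in Bonatti,
Lutz and Wolter~\cite{blw} that circumscribed satisfiability is
$\mathrm{NEXPTIME}^{\mathrm{NP}}$-complete for $\mathcal{ALCIO}$,
which has inverse roles but no counting, and for $\mathcal{ALCQO}$,
which has counting but no inverse roles. When the two features are
combined, the finite model property is lost. Decidability for the
simplest such combination, \ALCIF, was established in Bonatti {\em et
al.}~\cite{bflsw}. Our lower bound applies to \ALCIF, with a single
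minimized predicate and no fixed ones. It therefore gives the
complexity of every logic between \ALCIF{} and $\Ctwo$, including
$\mathcal{ALCQI}$, $\mathcal{ALCHOIQ}$ and the guarded fragment
$\GCtwo$ of $\Ctwo$.

The upper bound uses the method by which Pratt-Hartmann~\cite{ph07}
placed finite satisfiability for $\GCtwo$ in EXPTIME. A model is
replaced by a solution of a system of linear constraints, and the
number of unknowns is kept singly exponential by splitting each
element's vector of neighbour counts along a binary tree. That paper
asks whether the system has a solution. We use the whole set of
solutions, since a model is minimal just in case a certain system,
with the cardinalities of the model as parameters, has none. The
exponential saved by the binary tree is what makes our upper bound
meet the lower one. Descriptions of $\Ctwo$-models by linear
arithmetic are not themselves new: see Pratt-Hartmann~\cite{ph05},
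Kopczy\'nski and Tan~\cite{kt}, and Benedikt {\em et
al.}~\cite{bkt,blt}. We prove the version we need, which is
exponential in size and exact for all cardinals.

The lower bound stores a doubly exponentially long computation in the
{\em number of elements} of a model. A smaller model on the same
domain can read a few bits of that computation, by cutting the domain
into trees of equal size and one remainder. The arithmetical coding
goes back to Stockmeyer and Meyer~\cite{sm}, and was used one
exponential lower by Haase~\cite{haase}. Finitely satisfiable
$\Ctwo$-sentences have models of doubly exponential
size~\cite{ph05}; under circumscription, our construction forces
triply exponential size.

Section~\ref{sec:prelim} contains definitions and a normal form.
Section~\ref{sec:trans} describes the models of a sentence by
constraints on cardinals. Section~\ref{sec:main} proves both bounds.
Section~\ref{sec:more} treats data complexity and spectra.

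\section{Preliminaries}
\label{sec:prelim}
Formulas of $\Ctwo$ are built from unary and binary predicates,
equality ($\approx$), constants and the variables $x$, $y$, using
Boolean connectives and the quantifiers $\forall$, $\exists$,
$\exists_{\leq C}$, $\exists_{\geq C}$, $\exists_{=C}$. The following
definition is that of~\cite{blw,lm}.

\begin{definition}
\label{def:circ}
A {\em circumscription pattern} consists of disjoint sets $M$ and $F$
of unary predicates, called {\em minimized} and {\em fixed}, and a
strict partial order $\prec$ on $M$. We write $\fB<\fA$ if $\fB$ and
$\fA$ have the same domain, agree on the constants and on $F$, and
satisfy the following:
\begin{enumerate}
\item for each $P\in M$ with $P^\fB\not\subseteq P^\fA$, there is
$Q\prec P$ with $Q^\fB\subsetneq Q^\fA$;
\item for some $P\in M$, we have $P^\fB\subsetneq P^\fA$, and
$Q^\fB=Q^\fA$ for all $Q\prec P$.
\end{enumerate}
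A model $\fA$ of $\phi$ is {\em minimal} if $\phi$ has no model
$\fB<\fA$.
\end{definition}

An instance of circumscribed satisfiability consists of $\phi$, $\psi$
and a pattern. In the {\em finite} and {\em countable} versions, the
minimal model is required to be finite or countable. A constant $c$
can be eliminated by introducing a fixed predicate $P_c$, conjoining
$\exists_{=1}x\,P_c(x)$ to $\phi$, and replacing $R(x,c)$ by $\exists
y(R(x,y)\wedge P_c(y))$, and so on. Until Section~\ref{sec:more}, we
assume that there are no constants.

Minimality compares structures on one domain, so our normal form must
leave the domain untouched.

\begin{lemma}
\label{lma:nf}
From a $\Ctwo$-sentence $\chi$ we can compute in polynomial time a
sentence
\begin{equation}
\label{eq:nf}
\chi^*:=\forall x\forall y\,\beta\;\wedge
\bigwedge_{1\leq i\leq m}\forall x\bigl(\exists_{\leq C_i}y\,f_i(x,y)
\wedge(e_i(x)\leftrightarrow\exists_{\geq C_i}y\,f_i(x,y))\bigr),
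\end{equation}
with $\beta$ quantifier-free and $m,C_1,\ldots,C_m\geq1$, such that
the models of $\chi$ are exactly the reducts of the models of $\chi^*$.
\end{lemma}
\begin{proof}
Work from the inside out. An innermost quantified subformula is, up to
exchanging $x$ and $y$, a Boolean combination of at most two formulas
$\exists_{\geq C}y\,\eta$, with $C\geq1$ and $\eta$ quantifier-free.
Replace each of these by $e(x)$, where $e$ and $f$ are new predicates.
Add the corresponding counting conjunct of~\eqref{eq:nf}, and add to
$\beta$ the conjuncts $f(x,y)\rightarrow\eta$ and $\eta\wedge\neg
e(x)\rightarrow f(x,y)$. Together, these imply
$e(x)\leftrightarrow\exists_{\geq C}y\,\eta$. Conversely, any
structure can be expanded to satisfy them: let $f$ select, for each
element, $C$ witnesses of $\eta$ if there are that many, and all
witnesses otherwise. When no quantifiers remain, conjoin what is left
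of $\chi$ to $\beta$.
\end{proof}

Let $U$ be a finite set of atoms whose only variable is $x$. The {\em
sort} of an element is the set of atoms of $U$ that it satisfies. The
{\em census} of a structure is the vector $\vc n=(n_\sigma)_{\sigma
\subseteq U}$, where $n_\sigma$ is the cardinality of the set of
elements of sort $\sigma$.

Fix $\chi^*$ and $U$, and put $D=C_1+\cdots+C_m$. Let $\Sigma$ consist
of the predicates of $\chi^*$ and $U$, together with the following new
ones: $\lceil\log D\rceil$ binary predicates, $\lceil\log(D^2+1)\rceil
+\lceil\log 4D\rceil$ unary predicates, and one further unary
predicate $K$.

We use the terminology of types and messages
from~\cite{ph05,ph07}, with slight changes. The {\em 1-type} $\tp[a]$
of an element is the set of equality-free $\Sigma$-literals in $x$
that it satisfies. The {\em 2-type} $\tp[a,b]$ of a pair of distinct
elements is the corresponding set of literals in $x$ and $y$. A 2-type
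$\tau$ leads {\em from} a 1-type $\tp_1(\tau)$ {\em to} a 1-type
$\tp_2(\tau)$, and exchanging the variables gives its inverse
$\tau^{-1}$. We call $\tau$ a {\em message-type} if it contains some
$f_i(x,y)$. If $\tp[a,b]$ is a message-type, then $a$ {\em sends a
message} to $b$. In a model of $\chi^*$, each element sends at most
$D$ messages. A 1-type containing $K(x)$ is {\em royal}, and any other
1-type is {\em common}; the same words apply to elements.

\begin{definition}
A 2-type $\tau$ is {\em active} if it is a message-type or
$\tp_2(\tau)$ is royal. It is {\em invertible} if $\tau$ and
$\tau^{-1}$ are both active, and {\em silent} if neither is. The
active 2-types from $\pi$ are partitioned into the {\em slots} of
$\pi$, as follows:
\begin{enumerate}
\item[(a)] for each royal $\pi'$, the 2-types from $\pi$ to $\pi'$
form a slot;
\item[(b)] if $\pi$ is common, then for each common $\pi'$, the
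invertible 2-types from $\pi$ to $\pi'$ form a slot;
\item[(c)] each remaining active 2-type from $\pi$ forms a slot by
itself.
\end{enumerate}
\end{definition}

\begin{definition}
A $\Sigma$-structure is {\em tidy} if:
\begin{enumerate}
\item each royal 1-type is realized at most once, and each realized
common 1-type is realized at least $4D$ times;
\item for each element $a$ and each slot of $\tp[a]$, at most one
element $b$ has $\tp[a,b]$ in that slot;
\item no invertible 2-type from a 1-type to itself is realized.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lma:tidy}
Every model of $\chi^*$ can be made tidy by interpreting the new
predicates of $\Sigma$ suitably.
\end{lemma}
\begin{proof}
Use the new binary predicates to give distinct numbers to the messages
sent by each element. Next, call two elements {\em partners} if each
sends a message to the other. Join two distinct elements if they are
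partners or have a partner in common. This graph has degree at most
$D^2$, so it has a proper colouring with $D^2+1$ colours, which we
record in new unary predicates. Finally, for each 1-type now realized
fewer than $4D$ times, put its elements in $K$ and distinguish them by
the remaining unary predicates. Those predicates, and $K$, are false
of all other elements.

The last step secures condition~1. Condition~2 holds for slots of the
forms (a), (b) and (c) by condition~1, the colouring and the
numbering, respectively. Condition~3 holds for royal 1-types by
condition~1, and for common ones by the colouring.
\end{proof}

\section{Transformation into a constraint problem}
\label{sec:trans}
Let $\vc C=(C_1,\ldots,C_m)$. The letters $\vc u,\vc v,\vc w$ range
over vectors of natural numbers bounded componentwise by $\vc C$. For
a 2-type $\tau$, let $\vc C_\tau$ be the vector whose $i$th entry is 1
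if $f_i(x,y)\in\tau$, and 0 otherwise. The {\em degree} of an element
$a$ is the sum of the vectors $\vc C_{\tp[a,b]}$ over all $b\neq a$.

Call $\tau$ {\em forbidden} if it makes $\beta(x,y)\wedge\beta(y,x)$
false when $x\not\approx y$. Call a pair $(\pi,\vc u)$ {\em permitted}
if $\pi$ makes $\beta(x,x)$ true and, for each $i$, the number $u_i$,
increased by 1 if $f_i(x,x)\in\pi$, is at most $C_i$, with equality
just in case $e_i(x)\in\pi$. A structure satisfies $\chi^*$ exactly
when it realizes no forbidden 2-type and the 1-type and degree of each
element form a permitted pair.

Choose $h$ least such that no 1-type has more than $2^h$ slots. Index
the slots of $\pi$ as $\Lambda_{\pi,s}$, where $s$ ranges over
bit-strings of length $h$, padding the list with empty sets. Our
unknowns, which range over cardinals, are
\[
n_\sigma,\quad n_\pi,\quad x_\tau\ (\tau\text{ active}),\quad
y_{\pi,s,\vc u}\ (|s|\leq h),\quad z_{\pi,s}\ (|s|=h),
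\]
and $\hat y_{\pi,s,\vc v,\vc w}$ for $|s|<h$ and $\vc v+\vc w\leq\vc
C$. The unknown $y_{\pi,s,\vc u}$ will count the elements of 1-type
$\pi$ for which the slots with indices beginning with $s$ contribute
$\vc u$ to the degree, and $z_{\pi,s}$ will count those that leave
$\Lambda_{\pi,s}$ unused.

The first group of constraints concerns the root $\epsilon$ of the
tree of bit-strings:
\begin{gather}
n_\sigma=\sum\{n_\pi\mid\pi\text{ has sort }\sigma\},\qquad
n_\pi=\sum_{\vc u}y_{\pi,\epsilon,\vc u},\qquad
\sum_\pi n_\pi\geq1,\label{c:root}\\
y_{\pi,\epsilon,\vc u}=0\quad\text{unless $(\pi,\vc u)$ is
permitted.}\label{c:perm}
\end{gather}
The second group, taken from~\cite{ph07}, splits contributions along
the tree. For $|s|<h$, we require
\begin{equation}
\label{c:split}
\begin{gathered}
y_{\pi,s,\vc u}=\sum_{\vc v+\vc w=\vc u}\hat y_{\pi,s,\vc v,\vc w},\\
y_{\pi,s0,\vc v}=\sum_{\vc w}\hat y_{\pi,s,\vc v,\vc w},\qquad
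y_{\pi,s1,\vc w}=\sum_{\vc v}\hat y_{\pi,s,\vc v,\vc w},
\end{gathered}
\end{equation}
and for $|s|=h$,
\begin{equation}
\label{c:leaf}
y_{\pi,s,\vc u}=\sum\{x_\tau\mid\tau\in\Lambda_{\pi,s},\
\vc C_\tau=\vc u\}+
\begin{cases}z_{\pi,s}&\text{if }\vc u=\vc0,\\
0&\text{otherwise.}\end{cases}
\end{equation}
The third group allows the elements to be connected:
\begin{align}
&x_\tau=x_{\tau^{-1}}&&\text{if $\tau$ is invertible,}\label{c:inv}\\
&x_\tau=0&&\text{if $\tau$ is forbidden,}\label{c:forb}\\
&x_\tau=0&&\text{if $\tau$ is invertible and
$\tp_1(\tau)=\tp_2(\tau)$,}\label{c:chrom}\\
&x_\tau>0\Rightarrow n_{\tp_2(\tau)}>0&&\text{if $\tau$ is
active,}\label{c:target}\\
&n_\pi\leq1&&\text{if $\pi$ is royal,}\label{c:royal}\\
&n_\pi>0\Rightarrow n_\pi\geq4D&&\text{if $\pi$ is
common.}\label{c:common}
\end{align}
Further, if $\pi'\neq\pi$ is royal and $\Lambda_{\pi,s}$ is the slot
of 2-types from $\pi$ to $\pi'$, we require
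\begin{equation}
\label{c:full}
n_{\pi'}>0\Rightarrow z_{\pi,s}=0.
\end{equation}
Lastly, if $\pi$ and $\pi'$ are common (possibly equal) and every
silent 2-type from $\pi$ to $\pi'$ is forbidden, we require
\begin{equation}
\label{c:silent}
n_\pi>0\Rightarrow n_{\pi'}=0.
\end{equation}

Call this system $\cE_\chi$. The numbers of types, bit-strings and
vectors are exponentially bounded in the size of $\chi$ and $U$, and
$\cE_\chi$ can be written down in exponential time. We write
$\Phi_\chi(\vc n)$ to mean that $\cE_\chi$ has a solution in which the
unknowns $n_\sigma$ take the values $\vc n$. By~\eqref{c:root},
\eqref{c:split} and~\eqref{c:leaf}, no value in such a solution
exceeds $\sum_\sigma n_\sigma$.

\begin{lemma}
\label{lma:nec}
If $\chi$ has a model with census $\vc n$, then $\Phi_\chi(\vc n)$.
\end{lemma}
\begin{proof}
Expand the model to a tidy model of $\chi^*$, by Lemmas~\ref{lma:nf}
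and~\ref{lma:tidy}. For $a$ of 1-type $\pi$, let $\vc u_s(a)$ be the
sum of the $\vc C_{\tp[a,b]}$ over those $b$ for which $\tp[a,b]$ lies
in a slot whose index begins with $s$. Then $\vc u_\epsilon(a)$ is the
degree of $a$, and $\vc u_s(a)=\vc u_{s0}(a)+\vc u_{s1}(a)$ for
$|s|<h$. Let $n_\pi$ count the elements of 1-type $\pi$. Among these,
let $y_{\pi,s,\vc u}$ count those with $\vc u_s(a)=\vc u$, let $\hat
y_{\pi,s,\vc v,\vc w}$ count those with $\vc u_{s0}(a)=\vc v$ and $\vc
u_{s1}(a)=\vc w$, and let $z_{\pi,s}$ count those with no $\tp[a,b]$
in $\Lambda_{\pi,s}$. Let $x_\tau$ count the ordered pairs of 2-type
$\tau$.

By condition~2 of tidiness, $x_\tau$ also counts the first members of
these pairs, and no element uses a slot twice. This
gives~\eqref{c:leaf}. The constraints \eqref{c:root}--\eqref{c:split}
and \eqref{c:inv}--\eqref{c:full} follow directly from the
definitions and tidiness. For~\eqref{c:silent}, suppose that the
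common 1-types $\pi$ and $\pi'$ are realized, and choose $4D$ elements
of each. These yield at least $4D(4D-1)$ ordered pairs of distinct
elements, of which at most $2\cdot4D\cdot D$ carry a message in either
direction. Some pair therefore has a silent 2-type, which cannot be
forbidden.
\end{proof}

\begin{lemma}
\label{lma:suf}
If $\Phi_\chi(\vc n)$, then $\chi$ has a model with census $\vc n$.
\end{lemma}
\begin{proof}
Fix a solution. Take disjoint sets $A_\pi$ of cardinality $n_\pi$, and
give the members of $A_\pi$ the 1-type $\pi$. By~\eqref{c:root}, the
union is non-empty and has census $\vc n$.

We assign vectors $\vc u_s(a)$ to the members of $A_\pi$ so that
exactly $y_{\pi,s,\vc u}$ of them receive $\vc u$. For $s=\epsilon$,
this is possible by~\eqref{c:root}. Suppose it has been done for $s$,
where $|s|<h$. By the first equation of~\eqref{c:split}, the elements
with $\vc u_s(a)=\vc u$ can be divided into classes of cardinality
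$\hat y_{\pi,s,\vc v,\vc w}$, where $\vc v+\vc w=\vc u$. On such a
class, put $\vc u_{s0}(a)=\vc v$ and $\vc u_{s1}(a)=\vc w$. The other
two equations show that the counts for $s0$ and $s1$ are correct.

For $|s|=h$, use~\eqref{c:leaf} to let exactly $x_\tau$ members of
$A_\pi$ {\em pick} each $\tau\in\Lambda_{\pi,s}$, and the remaining
$z_{\pi,s}$ members pick nothing from this slot. Do this so that $\vc
u_s(a)=\vc C_\tau$ if $a$ picks $\tau$, and $\vc u_s(a)=\vc0$ if $a$
picks nothing. Each element $a$ thus picks at most one 2-type from
each slot, and the vectors of its picks sum to $\vc u_\epsilon(a)$. In
particular, it picks at most $D$ message-types. We now assign 2-types
in four steps.

\medskip\noindent
{\bf Step 1} (Invertible picks). For each pair $\{\tau,\tau^{-1}\}$ of
invertible 2-types, use~\eqref{c:inv} to match the elements picking
$\tau$ bijectively with those picking $\tau^{-1}$. If $a$ is matched
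with $b$, put $\tp[a,b]=\tau$. By~\eqref{c:chrom}, $a\neq b$. Suppose
that $(a,b)$ also receives $\tau'$. If $b$ is royal, or both elements
are common, then $\tau$ and $\tau'$ are picks of $a$ from one slot.
Otherwise $a$ is royal, and their inverses are picks of $b$ from one
slot. Either way, $\tau=\tau'$.

\medskip\noindent
{\bf Step 2} (Other picks leading to royal 1-types). If $a$ has such a
pick $\tau$, then by~\eqref{c:target} and~\eqref{c:royal} exactly one
element $b$ has 1-type $\tp_2(\tau)$. Put $\tp[a,b]=\tau$. As $\tau$
is not invertible, $a$ is common; and as $a$ has no other pick in this
slot, the pair has not been treated before. By~\eqref{c:full}, every
pair containing a royal element now has a 2-type.

\medskip\noindent
{\bf Step 3} (Remaining picks). These are non-invertible message-types
between common 1-types. By~\eqref{c:common}, each non-empty $A_\pi$
with $\pi$ common can be divided into three blocks, numbered modulo~3,
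with at least $D$ elements each. Suppose that $a$ lies in block $j$
and picks $\tau$. By~\eqref{c:target}, $A_{\tp_2(\tau)}$ is non-empty.
Choose $b$ in its block $j+1$ to which $a$ does not yet send a
message, and put $\tp[a,b]=\tau$. There is such a $b$, since $a$ sends
at most $D$ messages in all. The pair was not treated in Step~1, or
$a$ would already send a message to $b$. Nor can $b$ choose $a$ in the
present step, since $b$ chooses from blocks numbered $j+2$.

\medskip\noindent
{\bf Step 4} (Remaining pairs). Both members of such a pair are
common. By~\eqref{c:silent}, we can give it a silent 2-type that is
not forbidden.

\medskip
The active 2-types leading from $a$ to other elements are exactly the
picks of $a$, each occurring once. Hence $a$ has degree $\vc
u_\epsilon(a)$, which is permitted by~\eqref{c:perm}. By~\eqref{c:forb}
and Step~4, no forbidden 2-type is realized. So the structure
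satisfies $\chi^*$, and therefore $\chi$.
\end{proof}

\section{Main result}
\label{sec:main}
We begin with the upper bound. It uses the theorem of
Haase~\cite{haase} that the truth of Presburger sentences with
quantifier prefix $\exists^*\forall^*$ can be decided in NEXPTIME.

\begin{lemma}
\label{lma:upper}
Circumscribed satisfiability for $\Ctwo$ is in 2-NEXPTIME, as are its
finite and countable versions.
\end{lemma}
\begin{proof}
Let $U=\{P(x)\mid P\in M\cup F\}$. For two structures $\fA$ and $\fB$
on one domain, let $m_{\sigma\sigma'}$ count the elements having sort
$\sigma$ in $\fA$ and sort $\sigma'$ in $\fB$. Then $P^\fB\subseteq
P^\fA$ if and only if $m_{\sigma\sigma'}=0$ whenever $P(x)\in\sigma'
\setminus\sigma$, and symmetrically for the reverse inclusion. Thus
$\fB<\fA$ is expressed by an exponentially large Boolean combination
$\mathrm{Less}$ of conditions $m_{\sigma\sigma'}=0$.

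Let $\Psi(\vc n)$ state that there are cardinals $m_{\sigma\sigma'}$
and $n'_{\sigma'}$ with
\begin{equation}
\label{eq:psi}
n_\sigma=\sum_{\sigma'}m_{\sigma\sigma'},\qquad
n'_{\sigma'}=\sum_\sigma m_{\sigma\sigma'},\qquad
\mathrm{Less},\qquad\Phi_\phi(\vc n').
\end{equation}
Let $\fA$ be a model of $\phi$ with census $\vc n$. If $\fA$ is not
minimal, then $\Psi(\vc n)$ holds by Lemma~\ref{lma:nec}. Conversely,
suppose $\Psi(\vc n)$. Divide the elements of each sort $\sigma$ into
classes of cardinality $m_{\sigma\sigma'}$. By Lemma~\ref{lma:suf},
$\phi$ has a model with census $\vc n'$. Copy it onto the domain of
$\fA$ so that the members of the class indexed by $\sigma\sigma'$
receive sort $\sigma'$. The copy $\fB$ satisfies $\fB<\fA$. Hence
$\psi$ is true in a minimal model of $\phi$ with census $\vc n$ if and
only if
\begin{equation}
\label{eq:goal}
\Phi_{\phi\wedge\psi}(\vc n)\wedge\neg\Psi(\vc n).
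\end{equation}

We claim that only cardinals below $\aleph_\omega$ are needed. Each of
our constraints is an equation between sums of unknowns, or a Boolean
combination of comparisons of such sums with natural numbers. Let $g$
be a non-decreasing map on cardinals which fixes the finite ones and
sends infinite ones to infinite ones. Then $g$ commutes with addition
and does not change the outcome of any such comparison, so it maps
solutions to solutions. Suppose that $\vc n$ satisfies~\eqref{eq:goal}
and has infinite entries $\kappa_0<\cdots<\kappa_t$. Choose maps $g$
and $g'$ of this kind with $g(\kappa_j)=\aleph_j$ and
$g'(\aleph_j)=\kappa_j$. Then $g(\vc n)$ satisfies
$\Phi_{\phi\wedge\psi}$. It does not satisfy $\Psi$, since otherwise
$g'(g(\vc n))=\vc n$ would. The values of all the other unknowns are
bounded by the sum of the census, so the claim follows.

Represent each cardinal below $\aleph_\omega$ by a pair $(j,a)$ of
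natural numbers. The pair stands for $a$ if $j=0$, and for
$\aleph_{j-1}$ otherwise. Two sums are equal just in case either all
first components are zero and the second components have equal totals,
or the largest first components on the two sides are equal and
positive. This is a quantifier-free Presburger condition of polynomial
size, and comparisons with natural numbers are translated in the same
way. The existence of $\vc n$ satisfying~\eqref{eq:goal} thus becomes
an $\exists^*\forall^*$ Presburger sentence, computable in exponential
time. For the finite or countable version, bound the first components
of $\vc n$ by 0 or 1. Now apply Haase's theorem.
\end{proof}

For the lower bound, fix a language $L$ in 2-NEXPTIME. We first reduce
$L$ to the question of whether certain arithmetic progressions cover
the integers. Given $\ell$, define the {\em value} of a string of
digits $d_0\cdots d_{\ell-1}$, each in $\{0,1,2\}$, to be
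$\sum_i(1+d_i)2^i$. The possible values are exactly the integers in
the interval
\[
J_\ell=[\,2^\ell-1,\ 3(2^\ell-1)\,].
\]

\begin{lemma}
\label{lma:cover}
For each word $w$ there are a number $\ell=2^k$, with $k$ a polynomial
in $|w|$, and a set $\Xi_w\subseteq J_\ell\times J_\ell$, with the
following properties. Membership in $\Xi_w$ is recognized, uniformly
in $w$, in nondeterministic time polynomial in $\ell$. Moreover,
calling an integer $n$ {\em covered} if $n\equiv r\pmod p$ for some
$(p,r)\in\Xi_w$, we have:
\begin{enumerate}
\item if $w\in L$, then arbitrarily large integers are not covered;
\item if $w\notin L$, then every integer is covered.
\end{enumerate}
The polynomial $k$ may be replaced by any larger one.
\end{lemma}
\begin{proof}
By a theorem of Ingham~\cite{ingham}, there is $j_0\geq2$ such that
every $j\geq j_0$ admits a prime strictly between $j^3$ and $(j+1)^3$.
The usual tableau construction, applied to a machine for $L$, gives a
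propositional formula $\Theta_w$ in conjunctive normal form which is
satisfiable if and only if $w\in L$. Its clauses have at most $c$
literals, where $c$ depends only on $L$. Its variables can be named
$X_j$ with $j_0\leq j<2^\lambda$, where $\lambda\geq|w|$ is
exponentially bounded in $|w|$, in such a way that its clauses are
recognizable in time polynomial in $\lambda$. Choose $k$ so that
$\ell>3c\lambda$.

Say that a prime {\em represents} $X_j$ if it lies between $j^3$ and
$(j+1)^3$. Such a prime is odd, is less than $2^{3\lambda}$, and
represents no other variable. Put $(p,r)\in J_\ell\times J_\ell$ in
$\Xi_w$ if $\Theta_w$ has a clause with the following property: the
variable of each literal is represented by some prime divisor of $p$
which divides $r$ just in case the literal is negative. The clause and
the primes can be guessed, and then verified in polynomial
time~\cite{aks}.

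Suppose that $\Theta_w$ has a satisfying assignment. Let $n$ be the
product of all primes representing true variables, multiplied by any
power of 2. If $n\equiv r\pmod p$, then a prime divisor of $p$ divides
$r$ just in case it divides $n$. If $(p,r)$ were in $\Xi_w$, the
assignment would therefore falsify a clause. So $n$ is not covered.

Suppose that $\Theta_w$ is unsatisfiable, and let $n$ be any integer.
Choose one prime $q_j$ representing each $X_j$, and make $X_j$ true
just in case $q_j$ divides $n$. Some clause is false. The product of
the primes chosen for its variables is less than $2^\ell$. Multiply it
by a power of 2 to obtain $p$ with $2^\ell\leq p<2^{\ell+1}$. Then
$p\in J_\ell$. Since $J_\ell$ consists of $2^{\ell+1}-1\geq p$
consecutive integers, it contains some $r\equiv n\pmod p$, and
$(p,r)\in\Xi_w$.
\end{proof}

Recall that {\em concepts} of \ALCIF{} are built from unary predicates
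by Boolean operations and the constructions $\exists R.C$ and $\exists
R^-.C$, which assert the existence of an $R$-successor or
$R$-predecessor satisfying $C$. Binary predicates are called {\em
roles}. A {\em TBox} is a finite set of inclusions $C\sqsubseteq C'$
and of statements that a role, or its inverse, is functional. Every
TBox translates directly into a sentence of $\GCtwo$. A {\em counter}
is a list of unary predicates, read as a number in binary. Concepts of
polynomial size can say that a counter has a given value, or that its
value is preserved or incremented along a role.

\begin{lemma}
\label{lma:forest}
From $w$ we can compute in polynomial time a concept $C_w$, involving
a unary predicate $O$, and a set $\mathcal F_w$ of functionality
statements, such that the following are equivalent for each cardinal
$\kappa\geq2^{\ell+2}$:
\begin{enumerate}
\item $\mathcal F_w$ has a model of cardinality $\kappa$ in which
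every element satisfies $C_w$ and exactly one element satisfies $O$;
\item $\kappa=r+\kappa'p$ for some $(p,r)\in\Xi_w$ and some cardinal
$\kappa'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a nondeterministic one-tape machine which reads $\ell$ pairs of
digits followed by $w$, and can accept just in case the values $p$ and
$r$ of the strings of first and second digits satisfy $(p,r)\in\Xi_w$.
Its computations fit in a square of side $2^{k'}$, where $k'=O(k)$. By
enlarging $k$, we may assume $2k'\leq\ell$.

The concept $C_w$ is the conjunction of two groups of conditions,
which share only the predicates explicitly mentioned in both. The
first group builds a grid in the manner of Tobies~\cite{tobies}. It
uses a predicate for {\em cells}, two $k'$-bit counters for {\em
column} and {\em row}, and functional roles {\em east} and {\em north}.
\begin{enumerate}
\item[(G1)] The elements of $O$ are exactly the cells in column 0 and
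row 0.
\item[(G2)] East-edges join cells in the same row and consecutive
columns. A cell has an east-successor unless it is in the last column,
and an east-predecessor unless it is in column 0. The same holds for
north, with rows and columns exchanged.
\item[(G3)] The cells are labelled according to the local rules for an
accepting tableau of the machine. In row 0, the first $\ell$ columns
hold arbitrary pairs of digits, and are followed by $w$ and blanks.
\end{enumerate}
Suppose that $O$ is a singleton. Then there is exactly one cell with
each pair of coordinates, by induction on their sum: existence follows
from the successor conditions, and uniqueness from the predecessor
conditions and functionality. By (G3), row 0 holds digit strings for
some $(p,r)\in\Xi_w$.

The second group divides the whole domain into trees.
\begin{enumerate}
\item[(F1)] Each element has exactly one of five tags: {\em root},
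{\em left}, {\em right}, {\em first}, {\em second}. Elements with one
of the first three tags are {\em nodes}. A node carries a {\em level}
less than $\ell$, held in a $k$-bit counter, and a digit.
\item[(F2)] For each tag $t$ other than {\em root} there is a role
$g_t$, which $\mathcal F_w$ declares functional in both directions. An
element has a $g_t$-predecessor if and only if its tag is $t$.
\item[(F3)] Nodes of level less than $\ell-1$, and no other elements,
have $g_{\mathit{left}}$- and $g_{\mathit{right}}$-successors. These
have the next level, and agree with their predecessor on a unary
predicate $Q$.
\item[(F4)] An element has a $g_{\mathit{first}}$-successor just in
case it is a node with digit 1 or 2, and a
$g_{\mathit{second}}$-successor just in case it is a node with digit 2.
\item[(F5)] Roots have level 0. The elements of $O$ are exactly the
roots satisfying $Q$.
\item[(F6)] Each node has a successor under a further role $S$. Every
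such successor is a cell in row 0 whose column is the level of the
node. The digit of the node is the second digit of this cell if the
node satisfies $Q$, and the first digit otherwise.
\end{enumerate}
A root has no parent under the roles $g_t$, and every other element
has exactly one, which is a node. Levels decrease as we pass from a
node to its parent, so each element lies in the tree of exactly one
root. Such a tree has $2^i$ nodes of level $i$. By (F6) and the
uniqueness of cells, these all carry the same digit $d_i$, and by (F4)
each has $d_i$ children that are not nodes. The tree therefore has
$\sum_i(1+d_i)2^i$ elements. This number is $r$ for the one root in
$O$, and $p$ for every other root. Thus 1 implies 2.

Conversely, given 2, choose digit strings for $p$ and $r$, and divide
a set of cardinality $\kappa$ into one tree for $r$ and $\kappa'$
trees for $p$. Lay an accepting tableau on any $2^{2k'}$ elements,
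with its origin at the root of the tree for $r$, and interpret $S$ as
(F6) requires.
\end{proof}

\begin{lemma}
\label{lma:lower}
Circumscribed satisfiability and its finite and countable versions are
2-NEXPTIME-hard, even if $\phi$ is an \ALCIF{} TBox, $\psi$ asserts
that a concept is non-empty, one predicate is minimized and none is
fixed.
\end{lemma}
\begin{proof}
We first arrange that a new predicate $G$ can be instantiated only in
large structures. Take a new $(k+1)$-bit counter and a new role whose
inverse is functional. Let the TBox $\mathcal G$ say that each element
of $G$ is a {\em branch point} with counter value 0, and that each
branch point with value $i<2\ell-1$ has two successors which are
branch points with value $i+1$ and which disagree on a new unary
predicate. A model of $\mathcal G$ in which $G$ is non-empty has at
least $2^{2\ell-1}\geq2^{\ell+2}$ elements. Such a model exists on
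every set of at least $2^{2\ell}$ elements. Also, $\mathcal G$ is true
whenever all its predicates are empty.

Let $\phi$ consist of $\mathcal F_w$, $\mathcal G$ and the inclusions
\[
\top\sqsubseteq\exists V.O,\qquad
B\sqsubseteq\exists V.(O\sqcap H)\sqcap\exists V.(O\sqcap\neg H),\qquad
\neg B\sqsubseteq C_w,
\]
where $V$, $B$ and $H$ are new. Minimize $O$, let everything else
vary, and let $\psi$ say that $B\sqcap G$ is non-empty. In every model
of $\phi$, the set $O$ is non-empty. If it is a singleton, then $B$ is
empty, so that $C_w$ holds everywhere.

Suppose $w\in L$, and choose $n\geq2^{2\ell}$ which is not covered. On
a set of $n$ elements, satisfy $\mathcal G$ with $G$ non-empty. Let
$B$ and $V$ hold universally, let the roles of $C_w$ be empty, and let
$O$ consist of two elements that disagree on $H$. This is a model of
$\phi\wedge\psi$. In any smaller model of $\phi$, the set $O$ would be
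a singleton, and then $n$ would be covered, by
Lemma~\ref{lma:forest}. So $\psi$ is true in a finite minimal model.

Suppose $w\notin L$, and let $\fA$ be any model of $\phi\wedge\psi$.
Then $O^\fA$ has at least two elements, and $\fA$ has cardinality
$\kappa\geq2^{\ell+2}$. Condition~2 of Lemma~\ref{lma:forest} holds.
For finite $\kappa$, this is because $\kappa$ is covered and exceeds
every member of $J_\ell$. For infinite $\kappa$, take
$\kappa'=\kappa$ and any pair in $\Xi_w$, which is non-empty by
Lemma~\ref{lma:cover}. Copy the structure provided by
Lemma~\ref{lma:forest} onto the domain of $\fA$, so that its one
element of $O$ falls within $O^\fA$. Let $V$ hold universally, and let
$B$ and the predicates of $\mathcal G$ be empty. The result is a
smaller model of $\phi$. So $\psi$ is true in no minimal model.
\end{proof}

\begin{theorem}
\label{theo:main}
Circumscribed satisfiability is 2-NEXPTIME-complete for $\Ctwo$, for
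$\GCtwo$ and for \ALCIF. The same holds over finite models and over
countable models.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lma:upper} and~\ref{lma:lower}.
\end{proof}

\begin{remark}
Run the construction with $\lambda=2^{|w|}$ and with $\Theta_w$
consisting of the unit clauses $X_j$, for $j_0\leq j<2^\lambda$. Then
$\psi$ is true in some minimal model of $\phi$. The cardinality of any
such model is finite and not covered, and hence is divisible by at
least $2^\lambda-j_0$ distinct primes. Thus sentences of polynomial
size can force triply exponential models.
\end{remark}

\section{Databases and spectra}
\label{sec:more}
A {\em database} is a finite set $\Delta$ of ground literals, which
may include inequalities between constants. To measure {\em data
complexity}, we fix $\phi$, $\psi$, the signature of predicates and
the pattern. We then ask, given $\Delta$, whether $\psi$ is true in
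some minimal model of $\phi\wedge\bigwedge\Delta$. This problem is
known to be $\Sigma^p_2$-hard for logics much weaker than $\Ctwo$
(Lutz, Mani\`ere and Nolte~\cite{lmn}). We show that counting does not
increase its complexity. The separation of named from unnamed elements
below follows Pratt-Hartmann~\cite{ph09}.

\begin{theorem}
The data complexity of circumscribed satisfiability for $\Ctwo$ is in
$\Sigma^p_2$, over finite, countable or arbitrary models.
\end{theorem}
\begin{proof}
Eliminate the constants of $\phi$ and $\psi$ as in
Section~\ref{sec:prelim}, adding the facts $P_c(c)$ to $\Delta$. Let
$\Delta$ have $N$ constants, and call their denotations {\em named}.

Let $\chi$ be $\phi$ or $\phi\wedge\psi$, with normal
form~\eqref{eq:nf}. Introduce unary predicates that mark the named
elements and label each of them with numbers $j_i\leq C_i$, for $1\leq
i\leq m$. A {\em core} for $\chi$ is a structure, all of whose
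elements are named, which satisfies $\Delta$ and $\forall x\forall
y\,\beta$, and in which each label $j_i$ is the number of
$f_i$-successors of its element. Let the $\Ctwo$-sentence $\chi'$ say
that:
\begin{enumerate}
\item $\beta$ holds of every pair whose members are not both named;
\item the counting conjuncts of~\eqref{eq:nf} hold at each unnamed
element;
\item each named element has at most $C_i-j_i$ unnamed
$f_i$-successors, with equality just in case it satisfies $e_i$.
\end{enumerate}
The models of $\chi^*\wedge\bigwedge\Delta$, suitably labelled, are
exactly the models of $\chi'$ whose named part is a core. Moreover,
$\chi'$ does not depend on $\Delta$, and its truth is unaffected by
changing binary facts between distinct named elements.

Let $\vc b$ list the number of elements of each 1-type in a core
$\fC$, and let $\vc n$ list proposed numbers of unnamed elements of
each sort over $M\cup F$. Then $\fC$ extends to a model with these
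numbers if and only if $\chi'$ has a model with the numbers $\vc b$
and $\vc n$. Indeed, in any such model we may overwrite the named part
with $\fC$. Apply Lemmas~\ref{lma:nec} and~\ref{lma:suf} to $\chi'$,
with $U$ containing all atoms in $x$. They express this condition by a
fixed system of constraints, say $\Phi'_\chi(\vc b,\vc n)$.

Now let $\fC$ be a core for $\phi\wedge\psi$, and let $\fC'$ be a core
for $\phi$ with the same domain and constants. Let $\vc b'$ list the
numbers of elements of each 1-type in $\fC'$, and let $T$ be the set
of pairs of sorts that named elements take in $\fC$ and $\fC'$. Define
$\Psi_T(\vc b',\vc n)$ as in~\eqref{eq:psi}, with $\Phi'_\phi(\vc
b',\vc n')$ in place of $\Phi_\phi(\vc n')$, and with the pairs in $T$
counted as realized in $\mathrm{Less}$. As in Lemma~\ref{lma:upper},
the answer to our problem is positive if and only if there are $\fC$
and $\vc n$ such that $\Phi'_{\phi\wedge\psi}(\vc b,\vc n)$ holds and
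$\Psi_T(\vc b',\vc n)$ fails for every $\fC'$. As in that lemma, we
may take all cardinals below $\aleph_\omega$ and code them by natural
numbers. This leaves a fixed finite list of Presburger formulas, in
which we include any restriction to finite or countable models.

It remains to bound the code of $\vc n$. By quantifier elimination,
the formulas are Boolean combinations of congruences and linear
inequalities. The entries of $\vc b$ and $\vc b'$ are at most $N$. So
there is $E=O(N)$ such that each inequality compares a fixed linear
form in the code of $\vc n$ with a number in $[-E,E]$. No truth-value
changes if we alter this code while preserving its residues for the
fixed moduli and, for each form, either its value in $[-E,E]$ or the
side of that interval on which it lies. These requirements form a
solvable integer program of fixed dimension with constants $O(N)$,
which has a solution with polynomially many
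bits~\cite{papadimitriou}. We may therefore guess $\fC$ and $\vc n$,
choose $\fC'$ universally, and evaluate the quantifier-free formulas
in polynomial time.
\end{proof}

The {\em spectrum} of a sentence is the set of cardinalities of its
finite models. Spectra of $\Ctwo$-sentences are ultimately
periodic~\cite{kt}. Our lemmas also determine the cost of comparing
them.

\begin{theorem}
Inclusion and equality of spectra of $\Ctwo$-sentences are both
co-2-NEXPTIME-complete.
\end{theorem}
\begin{proof}
Take $U=\emptyset$, so that a census is a single cardinal. The
spectrum of $\chi_1$ is not included in that of $\chi_2$ just in case
$\Phi_{\chi_1}(n)\wedge\neg\Phi_{\chi_2}(n)$ holds for some natural
number $n$. This is an $\exists^*\forall^*$ Presburger sentence of
exponential size, whence the upper bounds.

For hardness, let $\chi_1$ be $\mathcal G\wedge\exists x\,G(x)$, and
let $\chi_2$ be $\mathcal F_w\wedge\forall x\,C_w(x)\wedge\exists_{=1}x
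\,O(x)$. The spectrum of $\chi_1$ contains every integer from
$2^{2\ell}$ onwards, and none below $2^{\ell+2}$. By
Lemmas~\ref{lma:cover} and~\ref{lma:forest}, it is included in the
spectrum of $\chi_2$ if and only if $w\notin L$. The inclusion holds
just in case $\chi_1\vee\chi_2$ and $\chi_2$ have equal spectra.
\end{proof}

\end{document}
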